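\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Si}{\Sigma}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\detp}{{\det}'}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The Riemannian volume for an arbitrary metric]{The Riemannian volume of the moduli space of flat connections for an arbitrary metric on a nonorientable surface}
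\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Riemannian volume of the moduli space of flat $G$-connections on a closed nonorientable surface of negative Euler characteristic, for every metric on the surface and every compact connected semisimple $G$. Up to constants independent of the metric, the volume is the product of $\ell^{-\rk G/2}$ over the hyperbolic lengths $\ell$ of the short one-sided geodesics. For each degeneration into orientable pieces we find the leading coefficient as a sum over characters; Witten's volume formula is a special case. We also show that the Riemannian measure determines the conformal structure of the surface.
\end{abstract}

\maketitle

\section{Introduction}

Witten \cite{W} used Reidemeister torsion to put a measure $\mu_\tau$ on the moduli space $\M$ of flat $G$-connections on a closed surface $\Si$, and expressed its mass as a sum over the irreducible representations of $G$. A metric $g$ on $\Si$ gives a second measure, the Riemannian measure $\mu_g$ of the $L^2$ metric. The two agree when $\Si$ is orientable. When it is not, Witten observed that they differ by a ratio of determinants depending on $g$.

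Ho and Jeffrey \cite{HJ} took up the problem of finding the Riemannian volume $\Vol_g(\M)$. They treat a class of metrics in which each M\"obius strip is made from a geodesic triangle, and they use a product metric built from the pieces of the surface. Their answer is Witten's formula with one extra factor for each strip. Other treatments of the nonorientable case \cite{Liu,MP} compute the torsion volume.

In this article we work with the $L^2$ metric of the closed surface and allow every $g$. Only the conformal class matters, so for $\chi(\Si)<0$ we may take $g$ hyperbolic. Let $G$ be semisimple of rank $r$. Our main result, Theorem \ref{t:main}, gives a constant $K$ independent of $g$ such that
\begin{equation}\label{e:main}
K^{-1}\prod_\gamma \ell_\gamma^{-r/2}\ \le\ \Vol_g(\M)\ \le\ K\prod_\gamma \ell_\gamma^{-r/2},
\end{equation}
where $\gamma$ runs over the one-sided simple closed geodesics of length $\ell_\gamma<1/2$. Moreover the normalized volume has a finite positive limit at every point of the Deligne--Mumford boundary. Theorem \ref{t:lim} evaluates this limit whenever the limiting surface has only orientable components. Witten's formula for even Euler characteristic is one of these limits. The results also show that the volume for the $L^2$ metric does not have the product form found in \cite{HJ}; see Section \ref{ss:P}.

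One-sided geodesics are known to play a similar role for the torsion measure on the moduli space of hyperbolic structures \cite{N,Ge,SW}. For compact $G$ the main difficulty is that the density $d\mu_g/d\mu_\tau$ is unbounded. We control it by combining the twist flows of \cite{Go2,JW} with a semialgebraic choice of slice. For a fixed metric we obtain the volume as an explicit integral, but not in closed form.

The article is arranged in three parts. Section 2 writes the density as a product over one-sided geodesics and shows that it determines the conformal structure. Section 3 proves \eqref{e:main}. Section 4 computes the limits using Haar measure and compares them with the formulas of \cite{W} and \cite{HJ}.

\section{Measures on the moduli space}

\subsection{Preliminaries}

Let $\Si$ be the connected sum of $n\ge3$ projective planes. Let $G$ be a compact connected semisimple group of dimension $d$ and rank $r$, with maximal torus $T$, Weyl group $W$ and centre $Z(G)$. Note that $d\ge 3r$. We fix an invariant inner product on $\g$ and write $\Vol(G)$ for the resulting volume. The Haar measures $dx$ on $G$ and $dt$ on $T$ have mass one.

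We write $\detp$ for a determinant with the zero eigenvalues omitted. An element $x\in G$ is \emph{regular} if $\dim\ker(1-\Ad x)=r$. We put $F(x)=\detp(1-\Ad x)$ for regular $x$, and $F(x)=0$ otherwise.

A polygon with its sides identified in pairs presents $\pi_1\Si$ with $n$ generators and one relator $w$. Thus
\[
R=\Hom(\pi_1\Si,G)=w^{-1}(1)\subset G^n,\qquad \M=R/G .
\]
For $\rho\in R$ let $E$ be the flat adjoint bundle. Let $o$ be the orientation line bundle, and write $h^i=\dim H^i$. For a compact subsurface $Y$, Poincar\'e duality gives
\begin{equation}\label{e:PD}
H^2(Y,\partial Y;E)\cong H^0(Y;E\otimes o)^* .
\end{equation}

The set $R^s\subset R$ where $H^2(\Si;E)=0$ is the set where $w$ is a submersion. It is a real analytic manifold whose tangent vectors are the $1$-cocycles, and it contains the trivial representation. Let $R^\circ\subset R^s$ be the open set where also $H^0(\Si;E)=0$. Then $\M^\circ=R^\circ/G$ is an orbifold of dimension $m=(n-2)d$ with tangent space $H^1(\Si;E)$; see \cite{Go1,HWW}. The rest of $\M$ has smaller dimension (Remark \ref{r:sing}). All integrals over $\M$ are taken over $\M^\circ$, a point being weighted by $\#Z(G)$ divided by the order of its stabilizer.

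The $L^2$ metric is
\[
\|\xi\|_g^2=\inf\Bigl\{\int_\Si|\omega|^2 : d\omega=0,\ [\omega]=\xi\Bigr\},\qquad \xi\in H^1(\Si;E).
\]
Its Riemannian measure is $\mu_g$, and $\Vol_g(\M)=\mu_g(\M^\circ)$. The definition is conformally invariant and makes sense for piecewise smooth metrics. A $K$-quasiconformal homeomorphism changes $\int|\omega|^2$ by a factor at most $K$. It therefore changes the volume by a factor at most $K^{m/2}$.

For a flat Euclidean bundle, the cellular cochain spaces $C^i$ carry Euclidean densities $|C^i|$. The torsion is the element $|C^1|/(|C^0||C^2|)$, regarded as a density on $H^1$ divided by densities on $H^0$ and $H^2$. It is independent of the cell structure, and it is multiplicative in the exact sequence of a pair \cite{Mi}. On $\M^\circ$ it defines Witten's measure $\mu_\tau$; we omit his factor $(2\pi)^{-m}$. For the cell structure of the polygon, the two coboundary maps are the derivatives of conjugation and of $w$. Hence
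\begin{equation}\label{e:haar}
\int_{\M}f\,d\mu_\tau=\#Z(G)\Vol(G)^{n-2}\int_{R^\circ}f\,\delta(w)\,dx_1\cdots dx_n .
\end{equation}

We use the Cheeger--M\"uller theorem in the form of \cite{BZ}, which needs no orientation. For a flat Euclidean bundle on a closed surface, it says that the density defined by harmonic forms is $D$ times the torsion, where
\begin{equation}\label{e:CM}
D=\bigl(\detp\Delta_2/\detp\Delta_0\bigr)^{1/2}.
\end{equation}
Here $\Delta_i$ is the Laplacian on $i$-forms and the determinants are zeta-regularized. This is the ratio noted in \cite[(2.38)]{W}. The Hodge star identifies $\Delta_2$ with the Laplacian on sections of $E\otimes o$, so $D=1$ on an orientable surface. On $\M^\circ$ we have $\mu_g=D_g\,\mu_\tau$.

\subsection{The density as a product over one-sided geodesics}

The following formula comes directly from \eqref{e:CM} and the Selberg trace formula.

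\begin{thm}\label{t:prod}
Let $g$ be hyperbolic. For $\rho\in R^\circ$,
\[
D_g(\rho)=\lim_{s\downarrow1}\ \prod_\gamma\prod_{j=0}^\infty
\left(\frac{\det\bigl(1+e^{-(s+j)\ell_\gamma}\Ad\rho(\gamma)\bigr)}
{\det\bigl(1-e^{-(s+j)\ell_\gamma}\Ad\rho(\gamma)\bigr)}\right)^{(-1)^j},
\]
where $\gamma$ runs over the unoriented primitive one-sided closed geodesics.
\end{thm}

\begin{proof}
Write the heat kernels on $E$ and $E\otimes o$ as sums over deck transformations. The orientation-preserving terms cancel in the difference. The remaining conjugacy classes are $\gamma^{\pm l}$ with $l$ odd and positive. By Appendix A,
\[
\tfrac12\Tr(e^{-t\Delta_0})-\tfrac12\Tr(e^{-t\Delta_2})
=\sum_\gamma\sum_{l\ \rm odd}\frac{\ell_\gamma\Tr\Ad\rho(\gamma)^l}{\cosh(l\ell_\gamma/2)}\,
\frac{e^{-t/4-l^2\ell_\gamma^2/4t}}{\sqrt{4\pi t}} .
\]
Integrate against $e^{-s(s-1)t}\,dt/t$. For $s>1$ everything converges absolutely, and we get
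\[
\frac12\log\frac{\det(\Delta_2+s(s-1))}{\det(\Delta_0+s(s-1))}
=2\sum_\gamma\sum_{l\ \rm odd}\frac{\Tr\Ad\rho(\gamma)^l}{l}\,\frac{e^{-sl\ell_\gamma}}{1+e^{-l\ell_\gamma}} .
\]
Expanding the last denominator turns the right side into the logarithm of the product. Both Laplacians are invertible, so the left side tends to $\log D_g(\rho)$ as $s\downarrow1$.
\end{proof}

\subsection{The density near the trivial connection}

\begin{thm}\label{t:tor}
For every metric $g$ the density $D_g$ is unbounded, so $\mu_g$ is not a constant multiple of $\mu_\tau$. If $\mu_g=\mu_{g'}$, then $(\Si,g)$ and $(\Si,g')$ are conformally diffeomorphic.
\end{thm}

\begin{proof}
Let $Q_g$ be the $L^2$ inner product on $H^1(\Si;\R)\cong\R^{n-1}$, and compute $\det Q_g$ in an integral basis. For $\xi\in H^1(\Si;\R)\otimes\g$, let $P_g(\xi)$ be the determinant of the quadratic form $v\mapsto\|[\xi,v]\|_g^2$ on $\g$.

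The trivial representation lies in $R^s$. So there is a smooth path of flat connections $t\xi+O(t^2)$, with holonomy $\rho_t$, in which $\xi$ is represented by its harmonic form. For constant $v$ the form $[\xi,v]$ is harmonic, hence orthogonal to exact forms. By second order perturbation theory, the $d$ small eigenvalues of $\Delta_0$ are, up to $o(t^2)$, those of the form $t^2\|[\xi,v]\|_g^2/\mathrm{Area}(g)$. The other factors in \eqref{e:CM} are continuous at $t=0$. For the trivial line bundle, \eqref{e:CM} shows that $\detp\Delta_0/(\mathrm{Area}(g)\det\Delta_2)$ is a topological constant divided by $\det Q_g$. Therefore, if $P_g(\xi)\ne0$,
\begin{equation}\label{e:triv}
D_g(\rho_t)^{-2}\sim K_0\,t^{2d}\,(\det Q_g)^{-d}P_g(\xi)\qquad(t\to0),
\end{equation}
with $K_0>0$ independent of $g$ and $\xi$.

Choose a basis $e_i$ which is orthonormal for $Q_g$ and orthogonal for $Q_{g'}$, and put $q_i=Q_{g'}(e_i,e_i)$. Take $v_1\in\ft$ with centralizer $\ft$, and $v_2\in\g$ commuting with no nonzero element of $\ft$. For $i\ne j$ let $\xi=e_i\otimes v_1+\epsilon\, e_j\otimes v_2$. As $\epsilon\to0$,
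\[
P_g(\xi)\sim K_1\epsilon^{2r},\qquad P_{g'}(\xi)\sim K_1q_i^{d-r}q_j^{r}\epsilon^{2r},\qquad K_1>0 .
\]
In particular $P_g\not\equiv0$, which proves the first assertion.

Suppose $\mu_g=\mu_{g'}$. Then \eqref{e:triv} gives $q_i^{d-r}q_j^r=(q_1\cdots q_{n-1})^d$ for all $i\ne j$. Since $d\ne2r$, the $q_i$ are equal. Since $n\ge3$, they equal $1$. So $Q_g=Q_{g'}$.

Let $\tilde\Si$ be the orientable double cover, with deck involution $\iota$. The eigenspaces $H^\pm$ of $\iota$ on $H^1(\tilde\Si;\R)$ are complementary Lagrangian subspaces, and the Hodge star exchanges them. The star is determined by $*^2=-1$ and by $\int a\wedge *b=2Q_g(a,b)$ for $a,b\in H^+$. Thus $g$ and $g'$ give the same period matrix. By the precise form of Torelli's theorem \cite[Theorem 12.1]{Mil}, there is a biholomorphism $f:(\tilde\Si,g)\to(\tilde\Si,g')$ acting as $\pm1$ on $H^1$. The automorphism $f^{-1}\iota f\iota$ is holomorphic and acts trivially on $H^1$. The genus is $n-1\ge2$, so it is the identity. Hence $f$ descends to $\Si$.
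\end{proof}

In \cite[\S4]{Liu} the measure $\mu_\tau$ is identified with an $L^2$ volume form. By Theorem \ref{t:tor}, that form is not the Riemannian measure $\mu_g$ of any metric.

\section{Dependence of the volume on the metric}

\subsection{Generic flat connections}

Call $\rho\in R^s$ \emph{generic} if $h^0(Y;E)$ and $h^0(Y;E\otimes o)$ are constant near $\rho$ for every compact connected subsurface $Y$, including $Y=\Si$. These numbers are the coranks of countably many matrices depending analytically on $\rho$. So almost every point of $R^s$ is generic.

\begin{lm}\label{l:gen}
Let $\rho$ be generic.
\begin{enumerate}
\item[(a)] Let $Y$ be a connected subsurface with $\chi(Y)<0$ all of whose boundary holonomies are regular. Then $H^0(Y;E)$ and $H^0(Y;E\otimes o)$ vanish. In particular $\rho\in R^\circ$.
\item[(b)] If $\rho$ lifts to the universal cover of $G$, then $\rho(c)^2$ is regular for every one-sided simple closed curve $c$.
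\item[(c)] If $c$ is a two-sided simple closed curve bounding neither a disc nor a M\"obius strip, then $\rho(c)$ is regular.
\end{enumerate}
\end{lm}

\begin{proof}
Let $v$ be a parallel section of $E$ or $E\otimes o$ over a connected subsurface $Y$. By genericity, $v$ extends to a smooth family of parallel sections along any path through $\rho$. Differentiating shows that $[\xi,v]$ is a coboundary on $Y$ for every $\xi\in H^1(\Si;E)$. Split $E|_Y=\fl\oplus\fm$, where $\fl=\ker\ad v$ and $\fm=\fl^\perp$. Since $\ad v$ is invertible on $\fm$,
\begin{equation}\label{e:pers}
\xi|_Y\in H^1(Y;\fl)\qquad\text{for all }\xi\in H^1(\Si;E).
\end{equation}
Relative classes extend by zero to $\Si$. Hence the map $H^1(Y,\partial Y;\fm)\to H^1(Y;\fm)$ vanishes. Counting dimensions in the sequence of the pair and using duality gives
\begin{equation}\label{e:count}
-\chi(Y)\rk\fm+h^0(Y;\fm)+h^0(Y;\fm\otimes o)=h^0(\partial Y;\fm).
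\end{equation}

(a) The fixed space of each boundary holonomy is abelian and contains $v$, so it lies in $\fl$. The right side of \eqref{e:count} is then zero. Thus $\fm=0$ and $v=0$.

For (b) and (c) we treat one simple ideal at a time, so we now let $\g$, $E$, $d$, $r$ refer to such an ideal. We need two observations.

First, suppose that $Y$ has $b\ge1$ boundary circles, that $-\chi(Y)\ge b$, and that $0\ne v\in H^0(Y;E\otimes o)$. By \eqref{e:count}, $-\chi(Y)=b$, the boundary holonomies fix $\fm$, and $h^0(Y;\fm\otimes o)=0$. The subalgebra generated by $\fm$ is an ideal, so it is $\g$. The last equality says that $v$ commutes with $H^0(Y;E\otimes o)$; as $v$ is arbitrary, this space is abelian. Thus
\begin{equation}\label{e:exc}
-\chi(Y)=b,\qquad E|_{\partial Y}\text{ has trivial holonomy},\qquad h^0(Y;E\otimes o)\le r .
\end{equation}

Second, let $c$ be a simple closed curve with holonomy $A$ on $E$. Put $\fz=\ker(A-1)$ if $c$ is two-sided, and $\fz=\ker(A^2-1)$ if it is one-sided. This is a subalgebra of rank $r$. Consider
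\[
\mathrm{res}:H^1(\Si;E)\to H^1(c;E)=\ker(A-1).
\]
By \eqref{e:pers} for a tubular neighbourhood of $c$, the image lies in the centre of $\fz$. By \eqref{e:PD} and $H^2(\Si;E)=0$, the cokernel has dimension $h^0(\Si\setminus c;E\otimes o)$.

(b) Let $c$ be one-sided, and let $Y$ be the complement of a M\"obius strip about $c$. We do not yet assume that $\rho$ lifts. If $H^0(Y;E\otimes o)=0$, then res is onto. So the centre of $\fz$ has dimension at least $r$, and $\fz$ is abelian. Then $A^2$ is regular and $\ker(A+1)=0$.

Otherwise \eqref{e:exc} gives $n=3$ and $A^2=1$. Then $\mathrm{res}=0$, so $\dim\ker(A-1)=h^0(Y;E\otimes o)\le r$. Every root therefore takes the value $-1$ on $A$. No root can be a sum of two roots, so $\g=\mathfrak{su}(2)$ and $A$ is a half-turn. In both cases
\begin{equation}\label{e:two}
\dim\ker(A+1)\le2 .
\end{equation}

It remains to exclude the second case when the representation lifts to $SU(2)$. There the boundary holonomy of $Y$ is $\rho(c)^2=-1$. Let $0\ne v\in H^0(Y;E\otimes o)$. If $Y$ is a one-holed torus, its generators fix $v$, so their commutator is $1$. If $Y$ is a one-holed Klein bottle with boundary word $y^2z^2$, then $y$ and $z$ reverse $v$, so $y^2z^2=(-1)^2=1$. Either way we have a contradiction.

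(c) Suppose $\fz$ is not abelian. Its centre then has codimension at least $3$, so $h^0(\Si\setminus c;E\otimes o)\ge3$.

If $n=3$, then $c$ does not separate. The cut surface has two boundary circles and odd Euler characteristic, so it contains a one-sided curve. A parallel section of $E\otimes o$ takes values in the $(-1)$-eigenspace of the holonomy of that curve. This contradicts \eqref{e:two}.

If $n\ge4$, each component of the cut surface has $-\chi\ge b$. By \eqref{e:exc}, $A=1$. Hence $\mathrm{res}=0$ and $d=h^0(\Si\setminus c;E\otimes o)\le2r$, which is impossible.
\end{proof}

\begin{rem}\label{r:sing}
The same differentiation shows that $\M\setminus\M^\circ$ has dimension less than $m$. Take a smooth invariant stratum of $R\setminus R^\circ$ on which $h^0(\Si;E)$ and $h^0(\Si;E\otimes o)$ are constant. Let $\fl\ne E$ be the common centralizer of the parallel sections of $E$ and $E\otimes o$. The classes of tangent vectors lie in $H^1(\Si;\fl)$, which has dimension $(n-2)\rk\fl+a$, where $a=h^0(\Si;\fl)+h^0(\Si;\fl\otimes o)$. The centre of $\fl$ has rank at least $a$, so $d-\rk\fl\ge\max(1,2a)$. Hence $h^1(\Si;\fl)<m$.
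\end{rem}

\subsection{Long cylinders and M\"obius strips}

Let $X$ be a closed surface, orientable or not. Let $C=c_1\cup\dots\cup c_p$ be a union of disjoint simple closed curves, of which $c_1,\dots,c_k$ are one-sided and the others two-sided. Let $S$ be the complement of an open tubular neighbourhood of $C$, with a fixed metric. For $L=(L_1,\dots,L_p)$ with $L_i\ge1$, define flat necks
\[
N_i=\R\times[-L_i,L_i]\big/(\sigma,y)\sim(\sigma+1,\pm y),
\]
with the minus sign for $i\le k$. Gluing the necks to $S$ by fixed constant speed maps gives a conformal structure $X_L$ on $X$. Let $\hat S$ be $S$ with a half-infinite flat cylinder attached in the same way to each boundary circle.

\begin{pro}\label{p:neck}
Let $E$ be a flat Euclidean bundle on $X$ with $H^0(S;E)=H^0(S;E\otimes o)=0$. Let $A_i$ be its holonomy along $c_i$, and put $a_i=\dim\ker(A_i-1)$. Assume that $\ker(A_i+1)=0$ for $i\le k$. Then the ratio \eqref{e:CM} for $X_L$ satisfies
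\begin{equation}\label{e:neck}
\lim_{\min L_i\to\infty}D_L\prod_{i\le k}(2L_i)^{-a_i/2}=\frac{\kappa}{\prod_{i\le p}\detp(1-A_i)} .
\end{equation}
Here $\kappa>0$ depends only on $S$ and $E|_S$, and is multiplicative over the components of $S$. If $S$ is orientable, the limit equals
\begin{equation}\label{e:neck2}
\prod_{i\le k}\frac{\detp(1-A_i^2)^{1/2}}{\detp(1-A_i)} .
\end{equation}
\end{pro}

\begin{proof}
All cohomology has coefficients in $E$. The hypotheses give exact sequences
\begin{gather*}
0\to H^0(C)\to H^1(S,\partial S)\to H^1(X)\to H^1(C)\to0,\\
0\to H^0(\partial S)\to H^1(S,\partial S)\to H^1(S)\to H^1(\partial S).
\end{gather*}
So $H^1(X)$ has an increasing filtration with graded pieces
\[
V_1=\frac{H^0(\partial S)}{H^0(C)},\qquad V_2=\ker\bigl(H^1(S)\to H^1(\partial S)\bigr),\qquad V_3=H^1(C).
\]
We identify $H^0$ and $H^1$ of a circle with the fixed space of its holonomy, carrying the fibre metric. Since $\ker(A_i^2-1)=\ker(A_i-1)$ for $i\le k$, the M\"obius strips contribute nothing to $V_1$. Taking the difference of the values at the two ends of each cylinder identifies $V_1$ with $\bigoplus_{i>k}\ker(A_i-1)$, and this preserves densities.

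The $L^2$ density is the product of the densities of the induced norms on the three pieces. We estimate these norms in turn. Constants $K$ are independent of $L$.

\emph{The piece $V_1$.} Put $q(u)^2=\sum_{i>k}|u_i|^2/2L_i$. The class $u\in V_1$ is represented by $u_i\,dy/2L_i$ on the cylinders and zero elsewhere, so $\|u\|\le q(u)$. Any other representative $\omega$ differs from this one by some $df$, and $\omega=df$ on $S$. As $H^0(S)=0$, the Poincar\'e and trace inequalities give $\|f\|_{L^2(\partial S)}\le K\|\omega\|$.

On a cylinder $N_i$, project the $dy$-component of $\omega$ to $\ker(A_i-1)$ and integrate over $N_i$. The result is $u_i+O(\|\omega\|)$. By the Cauchy--Schwarz inequality,
\[
\|\omega\|\ge q(u)-K(\min L_i)^{-1/2}\|\omega\| .
\]
Hence $\|u\|=(1+o(1))q(u)$, uniformly in $u$.

\emph{The piece $V_2$.} Let $\|\xi\|_\infty$ be the least $L^2$ norm of a closed form on $\hat S$ in the class $\xi\in V_2$. This is a Euclidean norm on $V_2$. The surfaces $X_L\setminus C$ exhaust $\hat S$, so weak compactness gives $\liminf\|\xi\|\ge\|\xi\|_\infty$.

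Conversely, a representative of finite norm is exact on each end. Write it there as $df_0+df_1$, where $f_0$ is parallel along each circle and $f_1$ is orthogonal to such sections. The Poincar\'e inequality on the circles gives $f_1\in L^2$. Let $\psi(y)$ be a fixed cutoff function translated far out along the end. Then $\psi\,df_0+d(\psi f_1)$ is closed and approximates the given form in $L^2$. The resulting compactly supported form extends by zero to $X_L$ for large $L$. Hence $\|\xi\|\to\|\xi\|_\infty$.

\emph{The piece $V_3$.} Suppose a closed form $\omega$ has class $v_i\in\ker(A_i-1)$ on $c_i$. The real form $\langle\omega,v_i\rangle$ has period $|v_i|^2$, so Cauchy--Schwarz gives $\int_{N_i}|\omega|^2\ge2L_i|v_i|^2$. Conversely, we can choose closed forms, linear in $v$, which equal $v_i\,d\sigma$ on $N_i$ and are independent of $L$ on $S$. Thus
\[
\sum_i2L_i|v_i|^2\le\|v\|^2\le\sum_i(2L_i+K)|v_i|^2 .
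\]

For $i>k$, the factors $(2L_i)^{-a_i/2}$ from $V_1$ and $(2L_i)^{a_i/2}$ from $V_3$ cancel. So the $L^2$ density, divided by $\prod_{i\le k}(2L_i)^{a_i/2}$, tends to the product of the fibre densities on $V_1$ and $V_3$ with the density of $\|\cdot\|_\infty$ on $V_2$.

The fibre density on $H^0(\partial S)$ and the density of $\|\cdot\|_\infty$ together give a density on $H^1(S,\partial S)$. Let $\kappa$ be its ratio to the torsion of $(S,\partial S)$. The torsion of $c_i$ is $\detp(1-A_i)$ times the ratio of the fibre densities. Multiplicativity of torsion in the first exact sequence now gives \eqref{e:neck}.

Finally let $S$ be orientable. The orientation double cover of $X_L$ is made of two copies of $S$ and long cylinders, and it has $D=1$. Applying \eqref{e:neck} to it gives
\[
\kappa^2=\prod_{i\le k}\detp(1-A_i^2)\prod_{i>k}\detp(1-A_i)^2 .
\]
This proves \eqref{e:neck2}. (The last identity is the relation between torsion and symplectic volume used in \cite{W,Liu}.)
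\end{proof}

\subsection{A uniform bound}

The convergence in Proposition \ref{p:neck} is only pointwise in $\rho$. The next result lets us integrate it. Take $X=\Si$, and assume that every component of $S$ has negative Euler characteristic. We allow $C$ to be empty. Let $\mu_L$ be the Riemannian measure defined by $\Si_L$.

\begin{pro}\label{p:dom}
There is a finite measure $\nu$ on $\M^\circ$, independent of $L$, such that
\[
\mu_L\le(L_1\cdots L_k)^{r/2}\,\nu .
\]
For each $i\le k$, the bound holds with an extra factor $L_i^{-1/2}$ on the set where $\rho(c_i)^2$ is not regular.
\end{pro}

\begin{proof}
\emph{Step 1: a slice for the twist flows.} Divide $S$ into triangles so that each boundary circle is one edge, with its vertex on the line $\sigma=0$. Add to each cylinder the transverse edge $\sigma=0$. Add to each M\"obius strip its core and a transverse edge from the core to the boundary vertex. This gives a cell structure on $\Si$. Let $\cF$ be the compact real algebraic set of flat assignments of elements of $G$ to the edges. Let $\cG$ be the product of copies of $G$ indexed by the vertices. Then $\cF/\cG=\M$.

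Let $Y$ be $\Si$ with the open cylinders removed. Let $B\subset\cF$ be the semialgebraic set on which:
\begin{itemize}
\item every transverse edge carries $1$;
\item the holonomy $u_i$ along $c_i$, read on the core for $i\le k$ and on either boundary edge for $i>k$, lies in $T$;
\item $u_i$ is regular for $i>k$, and $H^0(Y;E)=H^0(Y;E\otimes o)=0$.
\end{itemize}
The first two conditions can always be arranged by a gauge transformation. By Lemma \ref{l:gen}(a) and (c), almost every point of $\M^\circ$ is represented in $B$.

For $b\in B$ and $t=(t_i)_{i>k}\in T^{p-k}$, define $b_t\in\cF$ by putting $t_i$ on the transverse edge of the $i$-th cylinder. Let $\Phi(b,t)\in\M^\circ$ be its class.

Two sets $\Phi(\{b\}\times T^{p-k})$ are equal or disjoint. Indeed, suppose $\eta\cdot b_t=b'_{t'}$ with $\eta\in\cG$. The values $\eta_i^\pm$ at the ends of the $i$-th cylinder conjugate the regular element $u_i\in T$ to $u_i'\in T$, so they normalize $T$. Then $\eta_i^-T(\eta_i^+)^{-1}$ is a coset of $T$ containing $t_i'$, and so equals $T$. Hence $\eta$ carries the whole family $b_t$ onto the family $b'_t$.

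We thus have a semialgebraic equivalence relation on $B$. Any such relation has a semialgebraic set of representatives \cite[Chapter 6, \S1]{vdD}; call it $B_0$.

For fixed $b$, the map $(\eta,t)\mapsto\eta\cdot b_t$ is an immersion. To see this, note that the $\eta$-component of a vector in its kernel is a parallel section over $Y$. That section vanishes, and then so does the $t$-component. By compactness the map has finite fibres. So $\cG\times B_0\times T^{p-k}\to\cF$ has finite fibres. Its image lies in the preimage of $\M^\circ$, which has dimension $m+\dim\cG$. Therefore
\[
\dim B_0\le m-(p-k)r .
\]

Stratify $B_0$ by finitely many smooth semialgebraic manifolds, and let $B_1$ be the union of the strata of dimension $m-(p-k)r$. The other strata give null subsets of $\M^\circ$, so $\Phi(B_1\times T^{p-k})$ has full measure. Give $B_1$ the metric induced from the product of copies of $G$. Since $B_1$ is bounded and semialgebraic, it has finite volume by the Cauchy--Crofton formula.

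\emph{Step 2: the derivative of $\Phi$.} A tangent vector $(\dot b,\dot t)$ to $B_1\times T^{p-k}$ defines a cellular cocycle. On $S$ we represent it by its Whitney form, defined on each triangle in a parallel orthonormal frame. This form has norm at most $K|\dot b|$, with $K$ independent of $b$, $t$ and $L$.

Over the necks the holonomy lies in $T$, so $\dot u_i,\dot t_i\in\ft$ are parallel sections. There we use the closed form $\dot u_i\,d\sigma+\dot t_i\,dy/2L_i$, with $\dot t_i=0$ for $i\le k$. The tangential components agree along $\partial S$. We obtain a closed form with the required integrals over all edges. Hence
\[
\|d\Phi(\dot b,\dot t)\|^2\le K\Bigl(|\dot b|^2+\sum_{i\le p}L_i|\dot u_i|^2\Bigr)+\sum_{i>k}\frac{|\dot t_i|^2}{2L_i}.
\]

\emph{Step 3: the Jacobian.} Let $r_i\le r$ be the rank of $\dot b\mapsto\dot u_i$; this map has norm at most one. For positive semidefinite matrices we have $\det(1+M+M')\le\det(1+M)\det(1+M')$. So the Jacobian of $\Phi$ is at most
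\[
K\prod_{i\le p}L_i^{r_i/2}\prod_{i>k}L_i^{-r/2}\le K\prod_{i\le k}L_i^{r_i/2}.
\]
Let $\nu$ be $K$ times the pushforward by $\Phi$ of the volume measure of $B_1\times T^{p-k}$. The area formula gives the first assertion. Where $u_i^2$ is not regular, $u_i$ lies in a finite union of hypersurfaces of $T$. Thus $r_i\le r-1$ almost everywhere on that subset of $B_1$, which gives the second assertion.
\end{proof}

\subsection{The volume for an arbitrary metric}

We say that hyperbolic metrics $g_j$ \emph{converge with pinched curves $C$} if the following holds after pulling them back by diffeomorphisms. The curves $c_i$ are geodesics whose lengths $\ell_i=\ell_i(g_j)$ tend to zero. The surface $S$ is the complement of the collars about the $c_i$ whose boundary circles have length $1$. The metrics converge smoothly on $S$.

This is convergence in the Deligne--Mumford compactification. Every sequence has a convergent subsequence, with $C$ possibly empty, and the components of $S$ have negative Euler characteristic \cite{B,Se}.

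\begin{thm}\label{t:main}
The volume $\Vol_g(\M)$ is finite and positive for every metric $g$. If hyperbolic metrics $g_j$ converge with pinched curves $C$, of which $c_1,\dots,c_k$ are one-sided, then
\begin{equation}\label{e:V}
V=\lim_{j\to\infty}\Vol_{g_j}(\M)\prod_{i\le k}(\ell_i/\pi)^{r/2}
\end{equation}
exists and $0<V<\infty$. It depends only on $C$ and the limit metric on $S$. The estimate \eqref{e:main} holds for all hyperbolic metrics, with $K$ depending only on $n$, $G$ and the inner product.
\end{thm}

\begin{proof}
Finiteness is Proposition \ref{p:dom} with $C$ empty. Positivity holds because $R^\circ$ is nonempty, by Lemma \ref{l:gen}(a).

The collar about $c_i$ has metric $du^2+\ell_i^2\cosh^2u\,d\sigma^2$. The substitution $dy=du/(\ell_i\cosh u)$ identifies it conformally with $N_i$, where
\[
2L_i=\pi/\ell_i+O(1).
\]
Give $S$ the limit metric. After diffeomorphisms of $S$ tending to the identity, the gluing maps of $(\Si,g_j)$ and $\Si_L$ differ by rotations of the boundary circles. These are removed by shears $(\sigma,y)\mapsto(\sigma+a|y|/L_i,y)$, with $|a|\le2$, on the components of $N_i\setminus c_i$. So there are $(1+o(1))$-quasiconformal homeomorphisms from $(\Si,g_j)$ to $\Si_L$. It is therefore enough to find the limit of
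\[
\mu_L(\M^\circ)\prod_{i\le k}(2L_i)^{-r/2}.
\]

If $C$ is empty there is nothing more to do. Otherwise let $\M'$ be the set of classes of generic $\rho$ for which $\rho(c_i)^2$ is regular for all $i\le k$. By Proposition \ref{p:dom}, the complement of $\M'$ contributes zero to the limit. On $\M'$, Lemma \ref{l:gen}(a) and (c) give the hypotheses of Proposition \ref{p:neck}, with $a_i=r$. So $D_L\prod_{i\le k}(2L_i)^{-r/2}$ converges pointwise on $\M'$ to a positive function $D_\infty$. By Proposition \ref{p:dom} it is bounded almost everywhere by the integrable function $d\nu/d\mu_\tau$. Dominated convergence gives
\begin{equation}\label{e:Vint}
V=\int_{\M'}D_\infty\,d\mu_\tau<\infty .
\end{equation}
Representations near the trivial one lie in $R^s$ and lift to the universal cover. By Lemma \ref{l:gen}(b), $\M'$ has positive measure, so $V>0$.

If \eqref{e:main} failed, there would be a sequence along which $\Vol_g(\M)\prod_\gamma\ell_\gamma^{r/2}$ tends to $0$ or $\infty$. Pass to a convergent subsequence. By the collar lemma on the double cover, the geodesics in the product are disjoint, so there are at most $n$ of them. Those other than $c_1,\dots,c_k$ have lengths bounded below. This contradicts $0<V<\infty$.
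\end{proof}

For $G=SO(3)$ and $n=3$, Witten's series is $\sum_j 1/(2j+1)$ and diverges. The Riemannian volume is nevertheless finite for every metric.

\begin{rem}
The estimate extends to every compact connected $G$, with $\M^\circ$ defined using the semisimple part of $E$. Let $z=\dim Z(G)$ and let $r$ be the rank of $[G,G]$. Then \eqref{e:main} holds with both bounds multiplied by $(\det Q_g)^{z/2}$, where $Q_g$ is the $L^2$ form on $H^1(\Si;\Z)$.

Indeed, for a torus of dimension $z$ the moduli space is a finite union of flat tori, whose volume is a constant times $(\det Q_g)^{z/2}$. This settles products of a torus and a semisimple group. A finite covering $G_1\to G_2$ induces a local isometry of the orbifolds $\M^\circ$ with boundedly many points in each fibre. So the volume for $G_1$ is at most a constant times the volume for $G_2$. Finally, $G$ covers one such product and is covered by another.
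\end{rem}

\section{Limits of the volume and Haar measure}

\subsection{$\Si$ degenerates into orientable pieces}

Let $\alpha$ run over the irreducible representations of $G$, with characters $\chi_\alpha$. In Witten's formula each projective plane contributes the factor $f_\alpha=\int_G\chi_\alpha(x^2)\,dx$. This is $\pm1$ if $\alpha=\bar\alpha$ and $0$ otherwise. For a pinched projective plane we shall see that it is replaced by the real number
\[
b_\alpha=\frac1{|W|}\int_T\chi_\alpha(t)\sqrt{F(t)}\,dt .
\]

\begin{thm}\label{t:lim}
In Theorem \ref{t:main}, suppose that every component of $S$ is orientable. Then
\[
\Vol_{g_j}(\M)\sim\#Z(G)\Vol(G)^{n-2}\prod_{i\le k}\Bigl(\frac\pi{\ell_i}\Bigr)^{r/2}\ \sum_\alpha\frac{b_\alpha^{\,k}}{(\dim\alpha)^{n-2}} .
\]
The sum is over all $\alpha$ if $\Si\setminus(c_1\cup\dots\cup c_k)$ is orientable, and over $\alpha=\bar\alpha$ otherwise. For $k=0$ we read $b_\alpha^{\,k}$ as $1$.
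\end{thm}

\begin{proof}
Put $\varphi(x)=\sqrt{F(x^2)}/F(x)$ if $x^2$ is regular, and $\varphi(x)=0$ otherwise. By \eqref{e:neck2} and \eqref{e:Vint},
\[
V=\int_\M\prod_{i\le k}\varphi(\rho(c_i))\,d\mu_\tau .
\]
The orientable surface $S$ has Euler characteristic $2-n$ and $2p-k$ boundary circles, so $n-k$ is even. By the classification of surfaces we may take $w=x_1^2\cdots x_k^2\,w'$, with $x_i$ representing $c_i$. Here $w'$ is a product of $(n-k)/2$ commutators if $\Si\setminus(c_1\cup\dots\cup c_k)$ is orientable, and of $n-k\ge2$ squares otherwise.

We first push forward $\varphi(x)\,dx$ by the squaring map. Squaring preserves Haar measure on $T$. So for a class function $f$, Weyl's integral formula gives
\[
\int_Gf(x^2)\varphi(x)\,dx=\frac1{|W|}\int_Tf(t^2)\sqrt{F(t^2)}\,dt=\int_Gf(x)F(x)^{-1/2}\,dx .
\]
The density of the pushforward is thus $F^{-1/2}=\sum_\alpha b_\alpha\chi_\alpha$. It lies in $L^2(G)$, since $\int_GF^{-1}dx=1/|W|$.

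The remaining pushforwards are as in \cite{W} and \cite[\S3]{HJ}. A square has Fourier series $\sum f_\alpha\chi_\alpha$, a commutator has Fourier series $\sum\chi_\alpha/\dim\alpha$, and $\chi_\alpha*\chi_\beta=\delta_{\alpha\beta}\chi_\alpha/\dim\alpha$. The convolution of all the factors of $w$ therefore has Fourier series
\begin{equation}\label{e:four}
\sum_\alpha b_\alpha^{\,k}(\dim\alpha)^{1-n}\chi_\alpha ,
\end{equation}
with the stated range of summation. We must show that the integral in \eqref{e:haar} is the value of this series at the identity, which is a critical value of $w$.

Write $w=w_1w_2$, where $w_1=x_1^2$ if $k\ge1$, and $w_1$ is the product of the first two squares if $k=0$. In the latter case $n\ge4$. Let $p_1,p_2$ be the pushforward densities of $w_1,w_2$, with the weights $\varphi$ included. Each of them either has $F^{-1/2}$ as a convolution factor, or has Fourier coefficients at most $1/\dim\alpha$ in absolute value. Weyl's dimension formula gives $\sum(\dim\alpha)^{-2}<\infty$, so $p_1,p_2\in L^2(G)$.

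Let $\Omega\subset R^s$ be the set where both $w_1$ and $w_2$ are submersions. Each $w_i$ is analytic and surjective, so its critical set is null in its domain. The coarea formula then gives
\[
\int_\Omega\prod_{i\le k}\varphi(x_i)\,\delta(w)\,dx_1\cdots dx_n=\int_Gp_1(x)p_2(x^{-1})\,dx .
\]
By Parseval's identity, the right side is the value of \eqref{e:four} at the identity.

It remains to replace $\Omega$ by $R^\circ$. Almost every point of $\Omega$ lies in $R^\circ$, by Lemma \ref{l:gen}(a). Conversely, $w_1$ and $w_2$ are the boundary words of complementary subsurfaces $Y_1$ and $Y_2$. By \eqref{e:PD}, the cokernel of $dw_i$ is $H^0(Y_i;E\otimes o)^*$. Let $\rho$ be generic with nonzero integrand. The holonomy along the common boundary is regular: this holds by the definition of $\varphi$ if $k\ge1$, and by Lemma \ref{l:gen}(c) if $k=0$. So the cokernel vanishes by Lemma \ref{l:gen}(a) when $\chi(Y_i)<0$. When $Y_1$ is a M\"obius strip, it vanishes because $\ker(\Ad x_1+1)=0$. Hence $\rho\in\Omega$, and \eqref{e:haar} completes the proof.
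\end{proof}

\subsection{$\Si$ is a Riemann surface with long M\"obius strips attached}\label{ss:P}

Let $\Si$ be the connected sum of a Riemann surface with $k\ge1$ projective planes, and pinch the $k$ cores. The decompositions used in \cite[\S2]{HJ} are those with $k=1$ and $k=2$.

For $G=SU(2)$ and $\dim\alpha=N$ we have $b_\alpha=\frac1\pi\int_0^\pi\sin N\theta\,d\theta$. This is $2/(\pi N)$ for odd $N$ and $0$ for even $N$. Theorem \ref{t:lim} becomes
\[
\Vol_{g_j}(\M)\sim2\Vol(G)^{n-2}\,(1-2^{2-n-k})\,\zeta(n+k-2)\prod_{i\le k}\frac2{\sqrt{\pi\ell_i}} .
\]

In \cite{HJ} the space $\Hom(\Z,G)$ attached to a M\"obius strip is given a multiple of the bi-invariant metric. The volume is then Witten's expression times one factor for each strip. Apart from normalization, that factor is the $d/2$-th power of a number determined by the metric on the strip.

The $L^2$ volume differs from this in two ways. First, it is not determined by the metrics on the strips. If we keep those fixed and insert a long cylinder along the boundary of the orientable part, the hyperbolic length of a core tends to zero, and the volume tends to infinity by \eqref{e:main}. Second, the growth is governed by the rank and not by the dimension. Since $r/d$ is $1/3$ for $SU(2)$ and $1/4$ for $SU(3)$, no function $H(g)$ makes $\Vol_g(\M)/H(g)^{d/2}$ independent of $g$ for both groups.

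\subsection{$\Si$ is a Riemann surface with a long Klein bottle attached}

Let $n$ be even, and pinch a two-sided curve whose complement is orientable. Then $k=0$, and Theorem \ref{t:lim} gives
\[
\lim_{j\to\infty}\Vol_{g_j}(\M)=\#Z(G)\Vol(G)^{n-2}\sum_{\alpha=\bar\alpha}\frac1{(\dim\alpha)^{n-2}} .
\]
This is Witten's formula \cite[(4.77)]{W}, apart from his factor $(2\pi)^{-m}$. So for even $n$ his volume is a limit of Riemannian volumes, with no correction depending on the metric. The volume is continuous and unbounded on the connected space of metrics. Hence every number larger than Witten's volume equals $\Vol_g(\M)$ for some $g$. We have not determined the infimum of $\Vol_g(\M)$, which is positive for every $n\ge3$ by \eqref{e:main}.

\appendix
\section{The orbital integral of a glide reflection}

We recall the term of the trace formula used in Theorem \ref{t:prod}; see also \cite{DR}. Use Fermi coordinates $(x,u)$ about a geodesic in the hyperbolic plane, with area element $\cosh u\,dx\,du$. The translation $(x,u)\mapsto(x+\ell,u)$ moves a point by a distance $\delta$ with
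\[
\sinh^2(\delta/2)=\sinh^2(\ell/2)+\sinh^2(\ell/2)\sinh^2u .
\]
For the glide reflection $(x,u)\mapsto(x+\ell,-u)$, the last term is replaced by $\cosh^2(\ell/2)\sinh^2u$.

Let $k_t(\delta)$ be the heat kernel. For the translation, the classical computation \cite[Chapter 9]{B} gives
\[
\int_\R k_t(\delta)\cosh u\,du=\frac1{2\sinh(\ell/2)}\,\frac{e^{-t/4-\ell^2/4t}}{\sqrt{4\pi t}} .
\]
Rescaling the variable $\sinh u$ gives the same formula for the glide reflection, with $\cosh(\ell/2)$ in place of $\sinh(\ell/2)$. The centralizer of $\gamma^{\pm l}$ in $\pi_1\Si$ is generated by $\gamma$ and has fundamental domain $0\le x\le\ell_\gamma$. So each of the two classes $\gamma^{\pm l}$ contributes $\ell_\gamma\Tr\Ad\rho(\gamma)^l$ times this integral, taken at $\ell=l\ell_\gamma$.

\end{document}
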